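\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{example}[theo]{Example}

\def\A{\bm{A}}
\def\I{\bm{I}}
\def\J{\bm{J}}
\def\M{\bm{M}}
\def\R{\bm{R}}
\def\X{\bm{X}}
\def\Y{\bm{Y}}
\def\x{\bm{x}}
\def\y{\bm{y}}
\def\vnu{\bm{\nu}}
\def\vrho{\bm{\rho}}
\def\G{\Gamma}
\def\Cb{\overline{C}}
\def\kk{^{\otimes k}}

\begin{document}
\title{Completing the Square \\ and the Weight Shannon Capacity of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a graph with eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$ and a positive
eigenvector $\vnu$ whose least entry on each component is $1$. Extending a theorem of Lov\'asz
on regular graphs, Fiol used eigenvalue interlacing to prove that the Shannon capacity $\Theta$
and its weight version $\Theta^*$ satisfy
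$$
\Theta\le\Theta^*\le\frac{\|\vnu\|^2}{1-\frac{\lambda_1}{\lambda_n}}.
$$
We prove this by expanding one square: the $k$-th power of the bound, minus the weight of an
independent set of $\G^k$, is the squared norm of an explicit vector. No interlacing, theta
function or preliminary bound on the independence number is needed. The same identity tells
which sets attain the bound, in every power of $\G$.
\end{abstract}

%%%%%%%%%%%%%% Sec. 1
\section{Introduction}

Hoffman's ratio bound limits the independence number of a regular graph in terms of its two
extreme eigenvalues, and Lov\'asz \cite{l79} showed that it limits the Shannon capacity
\cite{sha56} as well. Fiol \cite{f99} removed the assumption of regularity by weighting the
vertices with a positive eigenvector. We first fix the notation needed for his result, and then
describe how it has been proved.

Let $\G=(V,E)$ be a finite simple graph with at least one edge, adjacency matrix $\A$, and
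eigenvalues $\lambda_1\ge\cdots\ge\lambda_n$. As $\A$ is non-zero and has zero trace,
$\lambda_1>0>\lambda_n$. Following \cite{f99}, we do not require $\G$ to be connected, but only
that $\lambda_1$ have a positive eigenvector $\vnu$, which we scale so that its least entry on
each component is $1$. For $C\subset V$, let $\vrho C$ be the vector that agrees with $\vnu$ on
$C$ and vanishes on $\Cb:=V\setminus C$. The {\it weight} of $C$ is $\|\vrho C\|^2$. The largest
cardinality and the largest weight of an independent set are denoted by $\alpha(\G)$ and
$\alpha^*(\G)$.

The {\it strong power} $\G^k$ has vertex set $V^k$, and two distinct $k$-tuples are adjacent
when they are equal or adjacent in every coordinate. The {\it Shannon capacity} and the
{\it weight Shannon capacity} are
$$
\Theta:=\sup_{k\ge1}\alpha(\G^k)^{1/k},\qquad
\Theta^*:=\sup_{k\ge1}\alpha^*(\G^k)^{1/k}.
$$

The proofs we know of the bound in the abstract, or of its regular case, first establish a
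general bound for independent sets and then transfer it to the powers. Fiol
\cite[Theorem 3.3]{f99}, following Haemers \cite{ha95}, bounds $\alpha^*$ by interlacing with a
quotient matrix, extends this bound to matrices other than $\A$, and applies it to a shifted
Kronecker power after finding the extreme eigenvalues of the latter. Lov\'asz \cite{l79} shows
that his function $\vartheta$ bounds $\alpha$, is submultiplicative, and is at most the ratio
bound. (For vertex weights see Knuth \cite{knu94}, and for recent treatments of the last step see
Zhou \cite{z24} and Abiad, Dalf\'o, and Fiol \cite{adf25}.) The shortest route we know is the one
indicated by Haemers \cite{ha21} for regular graphs. It replaces interlacing by diagonalizing
$\A$ together with the all-$1$ matrix $\J$ and examining a principal submatrix of
$\A-\lambda_n\I-\frac{\lambda_1-\lambda_n}{n}\J$, and it keeps the transfer step of \cite{ha95}.

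Our purpose is to replace both stages by one identity. Its derivation uses the eigenvalues of
$\A$ and of no product, quotient or submatrix, and the upper bound follows because a squared
norm is non-negative. The ingredients are classical, and they are credited after the proof; what
we offer is a more economical way of combining them. Section 2 fixes the notation for products,
Section 3 contains the proof, and Section 4 reads off the case of equality.

%%%%%%%%%%%%%% Sec. 2
\section{Kronecker Powers and Weights}

The {\it Kronecker power} of a (possibly rectangular) matrix $\X$ is indexed by $k$-tuples and
has entries $(\X\kk)_{uv}:=\prod_{i=1}^k(\X)_{u_iv_i}$. This covers column vectors and also
scalars, for which it is the ordinary power. Taking Kronecker powers commutes with
transposition and, by the distributive law,
\begin{equation}
\label{product}
(\X\Y)\kk=\X\kk\,\Y\kk .
\end{equation}

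As in \cite{f99}, the weights of $\G^k$ are given by $\vnu\kk$. This agrees with the general
convention above. Indeed, the adjacency matrix of $\G^k$ is $(\A+\I)\kk-\I$, so that $\vnu\kk$
is a positive eigenvector of it by (\ref{product}). The components of $\G^k$ are the products of
components of $\G$, and on each of them the least entry of $\vnu\kk$ is $1$. By the
Perron--Frobenius theorem, these two properties determine the vector of weights.

%%%%%%%%%%%%%% Sec. 3
\section{The weight Shannon capacity}

\begin{theo}[{\cite[Theorem 3.3]{f99}}]
\label{main}
For a graph $\G$ with extreme eigenvalues $\lambda_1,\lambda_n$ and positive eigenvector $\vnu$
as above,
$$
\Theta\le\Theta^*\le\beta:=\frac{\|\vnu\|^2}{1-\frac{\lambda_1}{\lambda_n}}.
$$
\end{theo}

\begin{proof}
Put $\M:=\I-\A/\lambda_n$ and $\y:=\vnu/(1-\lambda_1/\lambda_n)$. Since $\lambda_n$ is the least
eigenvalue of $\A$ and is negative, $\M$ is positive semidefinite. Thus, for some real matrix
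$\R$,
\begin{equation}
\label{three}
\M=\R^\top\R,\qquad \M\y=\vnu,\qquad \y^\top\vnu=\beta .
\end{equation}
By (\ref{product}), the same three equations hold for the $k$-th Kronecker powers.

Let $C$ be an independent set of $\G^k$, let $\x:=\vrho C$, and let
$w:=\x^\top\x=\x^\top\vnu\kk$ be its weight. Two distinct tuples $u,v\in C$ are distinct and
non-adjacent in some coordinate $i$, where $(\M)_{u_iv_i}=0$. So $(\M\kk)_{uv}=0$, whereas
$(\M\kk)_{uu}=1$, and hence $\x^\top\M\kk\x=w$. Therefore,
\begin{equation}
\label{square}
\begin{aligned}
\bigl\|\R\kk(\x-\y\kk)\bigr\|^2
&=\x^\top\M\kk\x-2\,\x^\top\vnu\kk+(\y\kk)^\top\vnu\kk\\
&=w-2w+\beta^k=\beta^k-w .
\end{aligned}
\end{equation}
Since all the entries of $\vnu\kk$ are at least $1$, we get $|C|\le w\le\beta^k$. Now maximize
over $C$ and take $k$-th roots.
\end{proof}

Let us indicate where the ingredients come from. For $k=1$, testing a semidefinite matrix on a
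shifted characteristic vector is a standard way to the ratio bound; see Godsil and Newman
\cite{gn08}, and also Hu, Zhou, and Bu \cite{hzb26}, whose test vector for a regular graph is a
multiple of $\x-\y$. The matrix $\M$ and, in the regular case, the function
$2\x^\top\vnu-\x^\top\M\x$ whose square we complete, are those of the quadratic programming
bound of Luz \cite{luz95}, which Luz and Schrijver \cite{ls05} related to $\vartheta$. The use of
Kronecker powers is due to Lov\'asz \cite{l79}. In his language, the columns of $\R$ form an
orthonormal representation with handle along $\R\y$, the one that Aigner and Ziegler \cite{az18}
use for odd cycles, and (\ref{square}) is the remainder in the Bessel inequality behind
$\alpha\le\vartheta$. So the source of positivity is the same as in the earlier proofs. The
saving comes from choosing the shift $\y$ in $\G$, independently of $C$ and $k$, through
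equations (\ref{three}) that involve only products. These pass to $\G^k$ as they stand, so that
no inequality has to be transferred.

The eigenvector property of $\vnu$ enters the computation only through (\ref{three}). Hence
(\ref{square}) remains true for an arbitrary $\y$, if we use (\ref{three}) to define $\vnu$ and
$\beta$. For instance, let $\y$ be the all-$1$ vector, and let $\delta$ and $\overline{\delta}$
be the minimum and the average degree. Then $\nu_u\ge1-\delta/\lambda_n$ for every vertex $u$,
and $\beta=n(1-\overline{\delta}/\lambda_n)$. Thus
$|C|(1-\delta/\lambda_n)^{2k}\le w\le\beta^k$, which gives
$$
\Theta\le\frac{-\lambda_n\,n\,(\overline{\delta}-\lambda_n)}{(\delta-\lambda_n)^2}.
$$
This bound was recently proved in \cite{hzb26}, even for $\vartheta$, by means of the group
inverse formula of \cite{z24}.

%%%%%%%%%%%%%% Sec. 4
\section{The weight independence number}

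We return to the positive eigenvector $\vnu$. Since (\ref{square}) is an identity, it also
describes the extremal sets.

\begin{coro}
\label{equality}
An independent set $C$ of $\G^k$ has weight $\beta^k$ if and only if $\M\kk\vrho C=\vnu\kk$.
\end{coro}

\begin{proof}
By (\ref{square}), the weight is $\beta^k$ exactly when $\vrho C-\y\kk$ lies in the kernel of
$\R\kk$. This is also the kernel of $(\R\kk)^\top\R\kk=\M\kk$, and $\M\kk\y\kk=\vnu\kk$.
\end{proof}

\begin{example}
The pentagon has $\lambda_1=2$ and $\lambda_5=-\varphi$, where $\varphi=(1+\sqrt5)/2$, so that
$\beta=\sqrt5$. Shannon's independent set $C=\{(i,2i):i\in\mathbb{Z}_5\}$ in its square has
weight $5=\beta^2$, and we recover Lov\'asz's value $\Theta=\sqrt5$. Each vertex outside $C$ has
two neighbours in $C$, differing from it in one and in two coordinates respectively. At such a
vertex, the condition of Corollary \ref{equality} reads $\varphi^{-1}+\varphi^{-2}=1$.
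\end{example}

For $k=1$ we obtain, now as a consequence, the result from which Theorem \ref{main} was deduced
in \cite{f99}. A partition $V=V_1\cup\cdots\cup V_m$ is {\it pseudo-regular} if, for all $i,j$,
the number
$$
\frac1{\nu_u}\sum_{v\in V_j,\ v\sim u}\nu_v=\frac{(\A\vrho V_j)_u}{\nu_u}
$$
takes the same value $b^*_{ij}$ at every $u\in V_i$. A set $C$ is a {\it completely
pseudo-regular code} if the partition of $V$ according to the distance from $C$ is
pseudo-regular.

\begin{coro}[{\cite[Theorem 3.1]{f99}}]
We have $\alpha^*(\G)\le\beta$. An independent set $C$ of weight $\beta$ is a completely
pseudo-regular code, with distance partition $V=C\cup\Cb$ and
$$
(b^*_{ij})=\begin{pmatrix}0&\lambda_1\\-\lambda_n&\lambda_1+\lambda_n\end{pmatrix}.
$$
\end{coro}

\begin{proof}
The bound is (\ref{square}) with $k=1$. If $C$ attains it, Corollary \ref{equality} gives
$\M\vrho C=\vnu=\vrho C+\vrho\Cb$. Together with $\A\vnu=\lambda_1\vnu$, this yields
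$$
\A\vrho C=-\lambda_n\vrho\Cb,\qquad
\A\vrho\Cb=\lambda_1\vrho C+(\lambda_1+\lambda_n)\vrho\Cb ,
$$
which are the stated values of $b^*_{ij}$. The set $\Cb$ is non-empty because $\G$ has an edge,
and each of its vertices has a neighbour in $C$ because $b^*_{21}>0$.
\end{proof}

In particular, the eccentricity of such a code, that is, the largest distance of a vertex from
it, is $1$. The value $2$ stated in \cite[Theorem 3.1]{f99} should be read as the number of
classes of the distance partition.

%%%%%%%%%%%%%% Ref.
\end{document}
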